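\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Rq}{\medskip\refstepcounter{prop}\noindent\theprop. \emph{Remark.} }
\newcommand{\dem}{\noindent\underline{Proof} : }
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dlog}{\mathrm{dlog}\,}

\begin{document}

\title{A uniform specialization theorem for Galois covers\\ of curves in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
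\maketitle

\begin{center}{\bf\underline{Abstract}}\end{center}

Let $X$ be a hyperbolic curve in characteristic $p\geq 3$ and let $G$ be a finite group of order divisible by $p$. The number of tame $G$-covers of $X$ is maximal on an open subset of the moduli space which depends on $G$. We show that one explicit dense open subset works for all groups with a cyclic Sylow $p$-subgroup, of any order, and for all linear groups of degree $2$ in characteristic different from $p$. Under a congruence condition on $p$, it also works for the subgroups of $\GL_3$, $\mathrm{Sp}_4$ and $G_2$. The subset is defined by the absence of certain differentials killed by a power of the Cartier operator. As a consequence, there is a genus $2$ curve over a finite field whose geometric fundamental group maps onto all the simple groups in these families.

\section{Introduction}

Fix an odd prime $p$ and integers $g,n\geq 0$ with $2g-2+n>0$. By a curve of type $(g,n)$ we mean a smooth projective connected curve $X$ of genus $g$, with a set $D$ of $n$ marked points, over an algebraically closed field $k$ of characteristic $p$. Write $\pi(X)$ for the tame fundamental group of $X\setminus D$ and, for a finite group $G$, put
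$$N(X,G)=|\Hom(\pi(X),G)|.$$
This number can only drop under specialization. It takes its generic value on a dense open substack $U_G$ of the moduli stack $\M_{g,n}$ over $\F_p$.

Such open sets are met when one studies the action of Frobenius on vector bundles, because the Frobenius-periodic bundles are the ones that come from finite linear quotients of the fundamental group ([LS]). The equations of the generalized Verschiebung are obtained in [LP] for ordinary curves, and in [Du] for curves whose \'etale double covers are ordinary too. Those hypotheses involve finitely many covers. Here we ask what happens for infinitely many: for which families of groups does the intersection of the $U_G$ contain a non-empty open set? Without such a statement, what is known about the generic curve says nothing about any one curve over a finite field. For example, every group with $g$ generators is a quotient of the fundamental group of the generic curve ([St], [Sa]), but the open set obtained by spreading out depends on the group.

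For the groups of order prime to $p$, the intersection is all of $\M_{g,n}$ ([SGA1]). For the $p$-groups, it is the ordinary locus ([Sh]). For the family of all finite groups, it contains no point over $\overline{\F}_p$ as soon as $3g-3+n>0$ ([Ta], after [PS]).

For non-solvable groups, the closest result we know is due to Bouw and Wewers ([BW]), who build on Raynaud's theory of stable reduction ([Ra]). They take $(g,n)=(0,4)$ and groups whose Sylow $p$-subgroup has order $p$ and a dihedral normalizer. They show that the number of covers depends only on whether the cross-ratio of the four points is ordinary or supersingular. Some four-point covers of degree $p$ are counted in [BO], and the stable reduction of three-point covers with a larger cyclic Sylow subgroup is studied in [Ob].

The main result of this paper is the following (see Theorem \ref{main} and Lemma \ref{examples}). There is no bound on the power of $p$ dividing $|G|$.

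\medskip
\noindent{\bf Theorem } {\it There is a dense open substack $U$ of $\M_{g,n}$ over $\F_p$ that is contained in $U_G$ for every finite group $G$ in the following list, where $\Lambda$ runs over all fields of characteristic different from $p$:
\begin{enumerate}
\item[(a)] the groups with a cyclic Sylow $p$-subgroup;
\item[(b)] the subgroups of $\GL_2(\Lambda)$ and $\mathrm{PGL}_2(\Lambda)$;
\item[(c)] if $p\equiv 1 \pmod 3$, the subgroups of $\GL_3(\Lambda)$, $\mathrm{PGL}_3(\Lambda)$ and $G_2(\Lambda)$;
\item[(d)] if $p\equiv 1\pmod 4$, the subgroups of $\mathrm{Sp}_4(\Lambda)$ and $\mathrm{PGSp}_4(\Lambda)$.
\end{enumerate}}

The set $U$ is explicit. A curve lies outside $U$ if and only if it has a separable cover carrying two differential forms $\omega_+$ and $\omega_-$, not both zero and killed by a power of the Cartier operator, such that $\omega_+\omega_-$ and $\omega_+^{p-1}+\omega_-^{p-1}$ come from global sections of $\Omega_X(D)^{\otimes 2}$ and $\Omega_X(D)^{\otimes (p-1)}$.

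It follows that a single genus $2$ curve, defined over a finite field, has every simple group of the list as the group of a geometric \'etale cover (Corollary \ref{finitefield}). It follows also that the $\ell$-adic local systems of rank $2$, and those of rank $3$ when $p\equiv 1\pmod 3$, are the same on all curves of $U$, for all $\ell\neq p$ at once (Corollary \ref{ladic}).

The proof shows that a cover with abelian Sylow $p$-subgroups can only become inseparable on a curve that carries differential forms of this kind. The forms are refined Swan conductors ([Ka], [Ma]), and they play the role of the deformation data of [We]. They are not exact in general, only nilpotent for the Cartier operator. We prove that they have no poles beyond the logarithmic ones by Dwork's transfer principle ([DGS]; see [Ba] for its use with covers), which does not require any knowledge of the stable model of the cover. Since the forms live on curves of bounded genus, their order of nilpotence is bounded independently of $G$, and this gives the uniformity.

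The result falls short of a uniform statement for all linear groups of bounded degree. It does not cover $\GL_r(\Lambda)$ for $r\geq 4$, nor the groups $\mathrm{SL}_2(\F_{p^m})$ with $m\geq 2$, which correspond to rank $2$ bundles of Frobenius period greater than $1$. We return to this in the last section.

\section{The specialization homomorphism}

\subsection{Preliminaries}

If $X_0$ is a stable pointed curve, $\pi(X_0)$ denotes its admissible fundamental group. It classifies the covers that are tame at the marked points, of tame Kummer type at the nodes, and \'etale elsewhere. It does not change under an extension of algebraically closed fields, and it maps onto the profinite fundamental group of the dual graph of $X_0$. We say that $X_0$ is \emph{totally degenerate} if the normalization of each component is a projective line with three special points. In that case the dual graph has first Betti number $g$.

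Consider a stable pointed curve over $k[[s]]$ with smooth generic fiber. Let $K$ be the completed algebraic closure of $k((s))$, let $X$ be the fiber over $K$, and let $X_0$ be the special fiber. Each component of $X_0$ defines a Gauss valuation of $K(X)$. Its value group is divisible, so its inertia groups in Galois extensions are $p$-groups.

\begin{prop}\label{sp}
(1) There is a surjective homomorphism $\mathrm{sp}:\pi(X)\to\pi(X_0)$.\\
(2) A surjection of $\pi(X)$ onto a finite group factors through $\mathrm{sp}$ if the corresponding cover has trivial inertia at the Gauss valuations of all the components of $X_0$.
\end{prop}
\dem (1) See [SGA1], Expos\'e XIII, for $X_0$ smooth, and [Sa] in general.

(2) Over a finite extension of $k((s))$, the cover is unramified at the generic points of $X_0$ and tame along the marked sections. By logarithmic purity ([Mo], Theorem B), a cover of the interior of a log regular scheme that is tame at the generic points of the boundary extends to a Kummer \'etale cover. This extension is an admissible cover of the stable model. Compare [BW], Section 1.1.\fin

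\subsection{A class of finite groups}

From now on $e=p-1$. Let $\mathfrak{D}\subset \GL_2(\Z_p)$ be the dihedral group of order $2e$ formed by the matrices
$$\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad \begin{pmatrix}0&\zeta\\ \zeta^{-1}&0\end{pmatrix},\qquad \zeta^e=1.$$
For an abelian $p$-group $P$, put $\hat P=\Hom(P,\Q_p/\Z_p)$. If $P$ is a subgroup of a group $G$, call a pair $(\chi_+,\chi_-)\in\hat P^2$ \emph{dihedral} if every element of the normalizer $N_G(P)$ transforms it by some matrix of $\mathfrak{D}$. The entries are allowed to be zero.

We say that a finite group $G$ is \emph{$p$-split} if every $p$-subgroup $P$ of $G$ is abelian and $\hat P$ is generated by the entries of dihedral pairs. A subgroup of a $p$-split group is $p$-split.

We say that a connected reductive group is \emph{allowed} if each of its simple factors is of type $A_1$, or of type $A_2$ or $G_2$ with $p\equiv 1\pmod 3$, or of type $B_2$ with $p\equiv 1\pmod 4$.

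\begin{lem}\label{examples}
The following groups are $p$-split:\\
(1) the finite groups with a cyclic Sylow $p$-subgroup;\\
(2) the finite subgroups of $\mathbf{H}(\Lambda)$, where $\mathbf{H}$ is an allowed group over an algebraically closed field $\Lambda$ of characteristic different from $p$;\\
(3) the quotients $\Gamma/\Gamma'$, where $\ell\neq p$, the group $\mathbf{H}$ is allowed, $\Gamma$ is a compact subgroup of $\mathbf{H}(\overline{\Q}_\ell)$, and $\Gamma'$ is an open normal pro-$\ell$ subgroup of $\Gamma$.
\end{lem}
\dem (1) The centralizer of $P$ contains a Sylow $p$-subgroup. Hence $N_G(P)$ acts on the cyclic group $P$ through a group of order prime to $p$, that is, through $e$-th roots of unity. If $\chi$ generates $\hat P$, the pair $(\chi,0)$ is dihedral.

(2) A finite $p$-subgroup $P$ of $\mathbf{H}(\Lambda)$ normalizes a maximal torus $T$ ([SS], II.5.16). The Weyl group $W$ has order prime to $p$, so $P\subset T$. If $\sigma$ normalizes $P$, then $T$ and $\sigma T\sigma^{-1}$ are maximal tori of the connected centralizer of $P$, and are conjugate in it. Therefore $\sigma$ acts on $P$ as some element of $W$ does.

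The group $\hat P$ is a quotient of $X^*(T)\otimes\Z_p$. This module is the direct sum of its $W$-invariants and of the root lattices of the simple factors, tensored with $\Z_p$. For the invariants and for the factors of type $A_1$, we use pairs $(\chi,0)$. For a factor of rank $2$, the Weyl group is dihedral, and its rotation subgroup has order $3$, $4$ or $6$, which divides $e$ by hypothesis. Take for $\chi_+$ a primitive eigenvector of the rotations, and for $\chi_-$ its image under a reflection. These two vectors are a basis, and $W$ acts on it through $\mathfrak{D}$.

(3) A $p$-subgroup of $\Gamma/\Gamma'$ is the isomorphic image of a Sylow $p$-subgroup $P$ of its preimage. By the Frattini argument, its normalizer is the image of $N_\Gamma(P)$. Now apply the proof of (2) to $P$.\fin

\section{Nilpotent differentials}

\subsection{Fully ordinary curves}

Let $\Car$ denote the Cartier operator on rational differential forms. It is additive, it satisfies $\Car(h^p\omega)=h\,\Car\omega$ and $\Car(\dlog h)=\dlog h$, and its kernel consists of the exact forms. It commutes with separable pull-back, and it replaces residues by their $p$-th roots. A form is \emph{nilpotent} if some power of $\Car$ kills it. All the residues of a nilpotent form are zero.

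Let $(X,D)$ be a smooth pointed curve, not necessarily hyperbolic, and put $L=\Omega_X(D)$. Given
$$(c,b)\in H^0(X,L^{2})\oplus H^0(X,L^{e}),$$
consider the equations
\begin{equation}\label{roots}
\omega_+\omega_-=c,\qquad \omega_+^e+\omega_-^e=b.
\end{equation}
The powers $\omega_\pm^e$ are the solutions of $T^2-bT+c^e=0$. Hence (\ref{roots}) has a solution $(\omega_+,\omega_-)$, unique up to the action of $\mathfrak{D}$ modulo $p$, on a Galois cover $X'\to X$ whose group embeds in $\mathfrak{D}$. This cover is tame. We call $\omega_\pm$ the \emph{roots} of $(c,b)$. They are sections of the pull-back of $L$, so they are forms on $X'$ with at most simple poles, all above $D$.

The pair $(c,b)$ is \emph{nilpotent} if both roots are nilpotent. We say that $(X,D)$ is \emph{fully ordinary} if it has no non-zero nilpotent pair. A stable pointed curve is fully ordinary if the normalization of each of its components, marked with its special points, is fully ordinary. By considering the pairs $(0,\omega^e)$, with $\omega$ a regular form on $X$, one sees that a fully ordinary curve is ordinary.

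\begin{lem}\label{bounded}
There is an integer $m_0$, depending only on $p$, $g$ and $n$, such that $\Car^{m_0}$ kills the roots of every nilpotent pair on a curve of type $(g,n)$.
\end{lem}
\dem Take $X'$ minimal. It has degree at most $2e$ over $X$. It is unramified outside the zeros of those of the sections $b$, $c$ and $b^2-4c^e$ that are not identically zero. The number of these zeros is bounded and the cover is tame, so the genus of $X'$ is bounded. The roots lie in the space of forms on $X'$ with at most simple poles above $D$. This space is stable under $\Car$, and we take for $m_0$ a bound on its dimension.\fin

\subsection{The projective line with three points}

For exact forms, the argument below goes back to the study of special deformation data in [We].

\begin{lem}\label{tripod}
The curve $(\PP^1,\{0,1,\infty\})$ is fully ordinary.
\end{lem}
\dem Let $(c,b)$ be a nilpotent pair. Its roots have no residues, so they are regular on $X'$. Let $t$ be a local parameter at a point of $\PP^1$, and normalize the valuations above that point so that $t$ has valuation $1$. Since $X'\to\PP^1$ is tame, $\eta/dt$ has valuation greater than $-1$ for every regular form $\eta$ on $X'$.

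It follows that $c=\omega_+\omega_-$ has at most simple poles at $0$, $1$ and $\infty$. A non-zero quadratic differential on $\PP^1$ has degree $-4$, so $c=0$. Suppose that $b\neq 0$. We may then take $\omega_-=0$, and $X'$ the cyclic cover defined by $\omega_+^e=b$. The Galois group acts on $\omega_+$ by a character $\psi$ with values in $\F_p^*$.

Let $\eta$ be a regular form on $X'$ with character $\psi^{-1}$. The product $\omega_+\eta$ is a quadratic differential on $\PP^1$. Its order is greater than $-2$ at the three marked points. At every other point its order is greater than $-1$, because $\omega_+/dt$ is integral there. As before it vanishes, so $\eta=0$. By Serre duality, the $\psi$-eigenspace of $H^1(X',\OO)$ is zero.

The sequence $0\to\OO\to\OO\to d\OO\to 0$, whose first map is the $p$-th power, gives an additive equivariant injection of the space of regular exact forms into $H^1(X',\OO)$. As $\psi$ has values in $\F_p^*$, both this injection and $\Car$ preserve $\psi$-eigenvectors. Thus $X'$ has no non-zero regular exact form with character $\psi$. But the last non-zero term of the sequence $\omega_+,\ \Car\omega_+,\ \Car^2\omega_+,\dots$ is such a form.\fin

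\subsection{The open set $U$}

\begin{prop}\label{open}
The fully ordinary curves of type $(g,n)$ are the geometric points of a dense open substack $U$ of $\M_{g,n}$ over $\F_p$.
\end{prop}
\dem On the universal curve over $\overline{\M}_{g,n}$, let $L$ be the relative dualizing sheaf twisted by the marked points. The direct image of $L^2\oplus L^e$ is a vector bundle $E$, whose formation commutes with base change. Let $E_0\subset E$ be the set of pairs whose roots, on every component of the curve, are killed by $\Car^{m_0}$. We claim that $E_0$ is closed.

Put $q=p^{m_0}$. Let $t$ be a relative \'etale coordinate on an open subset of the smooth unmarked locus, and write $\omega_\pm=h_\pm\,dt$. For $j=1,2$, set
$$S_j=h_+^{\,q(je-1)+1}+h_-^{\,q(je-1)+1}.$$
The exponent is divisible by $e$, so $S_j$ is a universal polynomial in $b/dt^e$ and $c/dt^2$. With $y_\pm=h_\pm^{e-1}\,\Car^{m_0}\omega_\pm$, we have
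$$\Car^{m_0}(S_1\,dt)=y_++y_-,\qquad \Car^{m_0}(S_2\,dt)=h_+^ey_++h_-^ey_-.$$
If $h_+^e\neq h_-^e$, these two forms vanish only when $y_+=y_-=0$. If $h_+^e=h_-^e$, then $\omega_-\in\F_p^*\,\omega_+$ and $y_+=y_-$, so the same is true because $p$ is odd. Moreover $\Car^{m_0}(h\,dt)=0$ if and only if the Hasse derivative $\partial_t^{[q-1]}h$ is zero.

The complement of $E_0$ is therefore the union of the images in $E$ of the open sets $\{\partial_t^{[q-1]}S_j\neq 0\}$ of the universal curve over $E$. This curve is flat over $E$, so these images are open, and the claim follows.

The set $E_0$ is stable under the action of $\mathbb{G}_m$ with weights $(2,e)$, and the weighted projective bundle of $E$ is proper over $\overline{\M}_{g,n}$. So the curves over which $E_0$ is reduced to zero form an open substack. By Lemma \ref{tripod}, it contains the totally degenerate curves. It is dense, because $\overline{\M}_{g,n}$ is geometrically irreducible ([DM], [Kn]). By Lemma \ref{bounded}, its smooth curves are exactly the fully ordinary ones.\fin

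\section{Covers with inseparable reduction}

We keep the notation $K$, $X$, $X_0$ of Section 2.1. After enlarging $k$, we assume that $k$ is uncountable. Let $f:Y\to X$ be a connected Galois cover with group $G$, tame over $D$ and \'etale elsewhere. We use the analytic curves attached to $X$ and $Y$; see [BPR] for their local structure.

Insert a projective line at each node of $X_0$. This gives a semistable model $\mathcal{X}$ of $(X,D)$ whose special fiber has smooth components. Each component $C$ defines a point $x$ of $X^{\rm an}$, which we call a \emph{vertex}. We write $L_C$ for the sheaf of forms on $C$ with at most simple poles at the nodes and the marked points.

\subsection{The splitting radius}

Every closed point $v$ of the special fiber has an affine neighborhood $\mathcal{U}$ in $\mathcal{X}$ with a function $t$, invertible on $\mathcal{U}_K\setminus D$, such that $\dlog t$ generates the logarithmic dualizing sheaf. If $v$ is marked, we take for $t$ an equation of the marked section. If $v$ is a node, we take one of the two coordinates of the node. Otherwise we take a unit. We call $t$ a \emph{logarithmic coordinate} at $v$.

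Let $\alpha\in X(K)\setminus D$ reduce to $v$. The points of the tube of $v$ where $|t/t(\alpha)-1|<1$ form an open unit disc with coordinate
$$\tau=t/t(\alpha)-1.$$
It is the largest open disc around $\alpha$ in that tube that avoids $D$, so it does not depend on $t$. The \emph{splitting radius} $r(\alpha)$ is the largest $\rho\leq 1$ such that $f$ is a trivial cover of the disc $|\tau|<\rho$.

\begin{lem}[Transfer]\label{transfer}
Suppose that $r(\alpha)\geq\rho$ for all $\alpha$ outside the tubes of finitely many closed points. Then $r(\alpha)\geq \rho$ for all $\alpha\in X(K)\setminus D$.
\end{lem}
\dem Fix $\alpha$, and choose $\mathcal{U}$ and $t$ as above. Let $B$ be the ring of functions on $f^{-1}(\mathcal{U}_K)$, and let $h_1,\dots,h_l$ generate it as a module over $\OO(\mathcal{U}_K)$.

The operators $\theta_i=t^i\partial_t^{[i]}$ preserve $B$. Away from $D$, this holds because $t$ is an \'etale coordinate on $Y$. At a point above $D$, there is a formal parameter $w$ with $w^d=t$ and $d$ prime to $p$, and $\theta_i w^j=\binom{j/d}{i}w^j$.

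The Taylor series of $h\in B$ at a point $\beta$ above $\alpha$ is $\sum_i(\theta_ih)(\beta)\,\tau^i$. These series describe the formal section of $f$ through $\beta$. Put
$$\mu_i(\alpha)=\max_{j}\ \max_{f(\beta)=\alpha}|(\theta_ih_j)(\beta)|.$$
Then $r(\alpha)\geq\rho$ if and only if $\mu_i(\alpha)\rho_1^{\,i}\to 0$ for every $\rho_1<\rho$. The same criterion applies at every $K$-point outside $D$ that reduces into $\mathcal{U}$.

Let $T^N+\varphi_1T^{N-1}+\dots+\varphi_N$ be the characteristic polynomial of $\theta_ih_j$ over $\OO(\mathcal{U}_K)$. The maximum of $|\theta_ih_j|$ on the fiber over $\alpha$ is $\max_\nu|\varphi_\nu(\alpha)|^{1/\nu}$. By the maximum principle, $|\varphi_\nu(\alpha)|\leq\max_x|\varphi_\nu(x)|$, where $x$ runs over the vertices of the components that meet $\mathcal{U}$.

As $i$ and $j$ vary, there are countably many functions $\varphi_\nu$. Since $k$ is uncountable, we can choose for each such $x$ a $K$-point $\alpha_x$, reducing into $\mathcal{U}$ and lying outside the excluded tubes, with $|\varphi_\nu(\alpha_x)|=|\varphi_\nu(x)|$ for all of them. Then $\mu_i(\alpha)\leq\max_x\mu_i(\alpha_x)$ for every $i$, which proves the lemma.\fin

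\subsection{Witt vectors}

Fix $m\geq 1$. For a Witt vector $a=(a_0,\dots,a_{m-1})$ with entries in a valued field over $K$, or in a ring of bounded analytic functions with the sup norm, put
$$\|a\|=\max_j|a_j|^{p^{m-1-j}},\qquad \Omega(a)=\sum_j a_j^{\,p^{m-1-j}-1}\,da_j.$$
The polynomials that give sums and differences of Witt vectors are isobaric. Hence $\|a\pm a'\|\leq\max(\|a\|,\|a'\|)$. If $F$ denotes the Frobenius, then $\|Fa\|=\|a\|^p$. The map $\Omega$ is additive ([Se], no.~7), and $\Omega(Fa)=0$.

The equation $(F-1)y=a$ defines a $\Z/p^m$-torsor. On a closed disc it is trivial when $\|a\|<1$, since $-\sum_{i\geq 0} F^ia$ is then a solution.

\begin{lem}\label{disc}
Let $a$ be a Witt vector of analytic functions on the disc $|u|<1$, with $\|a\|\leq A$ and $A\geq 1$. Let $\gamma$ be the absolute value of $\Omega(a)/du$ at $u=0$.\\
(1) The torsor defined by $a$ is trivial on the disc $|u|<1/A$.\\
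(2) If $\gamma^2>A$, it is not trivial on the disc $|u|\leq 1/\gamma$.
\end{lem}
\dem Subtracting the constant vector $a(0)$ changes neither the torsor nor $\Omega(a)$, and preserves the bound on the norm. So we may assume that $a(0)=0$. The Schwarz lemma then gives
$$|a_j(u)|\leq A^{1/p^{m-1-j}}|u|.$$
This is less than $1$ on every closed disc of radius less than $1/A$, which proves (1).

For (2), put $\lambda=a_{m-1}'(0)$. The other terms of $\Omega(a)$ vanish at $0$, so $|\lambda|=\gamma$. On the disc $|u|\leq1/\gamma$ we have
$$|a_j|\leq A^{1/p}/\gamma<1\quad(j<m-1),\qquad |a_{m-1}-\lambda u|\leq A/\gamma^2<1.$$
So on this disc $a$ defines the same torsor as $(0,\dots,0,\lambda u)$. That torsor is induced from the cover $y^p-y=\lambda u$, which is connected because its reduction is.\fin

Let $x$ be a vertex, with component $C$, and let $y\in Y^{\rm an}$ lie above $x$. Let $H\subset G$ be the decomposition group of $y$ and let $P\subset H$ be its inertia group. We assume that $P$ is abelian and killed by $p^m$, so that $\hat P=\Hom(P,\Z/p^m)$.

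Put $Z=Y/P$ and let $z$ be the image of $y$. The residue curve $C'$ of $z$ is a Galois cover of $C$ with group $H/P$. In particular it is separable over $C$.

Give $K(Z)$ the absolute value of $z$. Let $t\in K(Z)$ have absolute value $1$ and a reduction $\bar t$ that is not a $p$-th power in $k(C')$. For example, a suitable scalar multiple of a logarithmic coordinate at any point of $C$ has this property. The decomposition
\begin{equation}\label{orth}
K(Z)=K(Z)^p\oplus t\,K(Z)^p\oplus\dots\oplus t^{p-1}K(Z)^p
\end{equation}
is orthogonal, because $1,\bar t,\dots,\bar t^{\,p-1}$ are independent over $k(C')^p$. For a form $\eta=h\,\dlog t$, put $\|\eta\|=|h|$. By (\ref{orth}), $\|dh\|\leq|h|$ for all $h$, and so $\|\Omega(a)\|\leq\|a\|$. If $\|\eta\|\leq1$, the \emph{reduction} of $\eta$ is the form $\bar h\,\dlog\bar t$ on $C'$. Neither the norm nor the reduction depends on $t$.

By Artin--Schreier--Witt theory, each $\chi\in\hat P$ is represented by a vector $a\in W_m(K(Z))$, unique modulo the image of $F-1$. Let $|\chi|$ be the infimum of $\max(1,\|a\|)$ over all representatives.

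\begin{lem}\label{best}
(1) Let $A>1$. If $a$ and $a'$ represent the same character and both have norm at most $A$, then $\|\Omega(a)-\Omega(a')\|\leq A^{1/p}$.\\
(2) If $|\chi|>1$, then $\chi$ has a representative $a$ with $\|a\|=|\chi|$. For $\lambda\in K$ with $|\lambda|=|\chi|$, the reduction of $\Omega(a)/\lambda$ is non-zero and nilpotent.
\end{lem}
\dem (1) Write $a-a'=(F-1)w$. If $\|w\|>1$, then $\|(F-1)w\|=\|w\|^p$. In every case, then, $\|w\|\leq A^{1/p}$. Now use $\Omega(a)-\Omega(a')=-\Omega(w)$.

(2) Let $V$ be the sum of the last $p-1$ terms of (\ref{orth}). An element of $V$ of absolute value $1$ has a reduction that is not a $p$-th power. Choose $\varepsilon>0$ with $(1+\varepsilon)^{p^{m-1}}<|\chi|$.

Take any representative, and write $a_j=w^p+v$ with $v\in V$. Then $|w|\leq|a_j|^{1/p}$. Subtracting the image under $F-1$ of the vector with the single entry $w$ in position $j$ replaces $a_j$ by $w+v$, and leaves the earlier entries unchanged. We repeat this with $w$ in place of $a_j$, as often as needed, and we treat $j=0,1,\dots,m-1$ in turn. We obtain a representative $a$ each of whose entries is the sum of an element of $V$ and an element of absolute value at most $1+\varepsilon$.

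Choose $\lambda\in K$ with $|\lambda|=\|a\|$. Let $J$ be the set of indices $j$ with $|a_j|^{p^{m-1-j}}=\|a\|$. For $j\in J$ we have $|a_j|>1+\varepsilon$, so the reduction $h_j$ of $a_j/\lambda^{1/p^{m-1-j}}$ is not a $p$-th power. The reduction of $\Omega(a)/\lambda$ is
$$\omega=\sum_{j\in J}h_j^{\,p^{m-1-j}}\,\dlog h_j.$$
The Cartier operator sends $h^{p^i}\dlog h$ to $h^{p^{i-1}}\dlog h$ if $i\geq 1$, and to $0$ if $i=0$. So if $j_0$ is the least element of $J$, then $\Car^{m-1-j_0}\omega=dh_{j_0}$. Hence $\omega$ is non-zero and nilpotent.

In particular $\|\Omega(a)\|=\|a\|$. If there were a representative $a'$ of smaller norm, (1) would give $\|\Omega(a)\|\leq\max(\|a'\|,\|a\|^{1/p})<\|a\|$. Therefore $\|a\|=|\chi|$.\fin

\subsection{The differential forms attached to a cover}

\begin{prop}\label{key}
Suppose that the $p$-subgroups of $G$ are abelian and that $f$ has non-trivial inertia above some vertex. Then there is a vertex such that, with the notation $C$, $H$, $P$, $C'$ above, there is a non-zero $H$-equivariant homomorphism
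$$\omega:\hat P\longrightarrow \Omega_{k(C')}$$
whose values are nilpotent and are global sections of the pull-back of $L_C$ to $C'$.
\end{prop}
\dem Choose $m$ such that $p^m$ kills the $p$-subgroups of $G$, and choose a point of $Y^{\rm an}$ above each vertex. Let $A\geq 1$ be the maximum of $|\chi|$ over all the vertices and all the characters of their inertia groups.

\smallskip
\emph{Step 1. We have $A>1$, and $r(\alpha)\geq 1/A$ for all $\alpha$.} Fix a vertex and a real number $A'>A$. For each $\chi\in\hat P$, choose a representative of norm at most $A'$.

For all but finitely many points of $C'$, the corresponding branch at $z$ is an open disc $\Delta$ with two properties. First, $\Delta$ maps isomorphically onto the tube of a smooth unmarked point of $C$, since $C'\to C$ is separable. Second, the entries of the chosen representatives have constant absolute value on $\Delta$, equal to their absolute value at $z$. By Lemma \ref{disc}(1), the cover $Y\to Z$ is trivial over every open subdisc of $\Delta$ of radius $1/A'$. So $f$ has a section over the image of such a subdisc. Being Galois, it is trivial there.

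This holds at every vertex. Lemma \ref{transfer} gives $r(\alpha)\geq 1/A'$ for all $\alpha$, and hence $r(\alpha)\geq 1/A$.

Suppose that $A=1$. Take $A'=1+1/i$ for $i\geq 1$. Since $k$ is uncountable, one disc $\Delta$ works for all $i$, and $Y\to Z$ is trivial over all of $\Delta$. The group $P$ then permutes freely the components of the preimage of $\Delta$. But $P$ acts trivially on the residue curve of $y$, so it fixes every branch at $y$ and stabilizes one of these components. Thus $P=1$ at every vertex, contrary to the hypothesis.

\smallskip
\emph{Step 2. Definition of $\omega$.} Take a vertex where the maximum $A$ is reached, and $\lambda\in K$ with $|\lambda|=A$. By Lemma \ref{best}(2), each $\chi\in\hat P$ has a representative $a$ of norm at most $A$. Let $\omega(\chi)$ be the reduction of $\Omega(a)/\lambda$.

By Lemma \ref{best}(1), this does not depend on $a$. It is additive in $\chi$ because $\Omega$ is additive. It is equivariant because $H$ acts on $Z$ and fixes $z$. It is zero if $|\chi|<A$, and it is non-zero and nilpotent if $|\chi|=A$.

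\smallskip
\emph{Step 3. Absence of poles.} Let $|\chi|=A$, and let $a$ be a representative of norm $A$. Let $v'$ be a point of $C'$, let $v$ be its image in $C$, and let $t$ be a logarithmic coordinate at $v$. We have to show that $\omega(\chi)/\dlog\bar t$ is regular at $v'$.

Choose $w\in K(Z)$ whose reduction is a local parameter at $v'$. Then $w$ identifies a representative of the branch $v'$ with an annulus $\rho<|w|<1$, on which $|w|\to1$ as one approaches $z$. We shrink this annulus so that it maps into the tube of $v$, away from $D$, and contains no zero or pole of the non-zero functions used below.

Let $\beta$ be a $K$-point of the annulus, with image $\alpha$ in $X$. Consider the open unit disc around $\beta$ with coordinate $u=w/w(\beta)-1$. Let $A_\beta$ be the sup norm of $a$ on this disc, and put
$$\gamma=\left|\frac{\Omega(a)}{\dlog w}(\beta)\right|,\qquad \kappa=\left|\frac{\dlog t}{\dlog w}(\beta)\right|.$$
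As $|w(\beta)|\to 1$, these three numbers tend to the corresponding norms at $z$. That is, $A_\beta\to A$, $\gamma\to A$ and $\kappa\to 1$. So for $|w(\beta)|$ close to $1$ we have
$$\gamma^2>A_\beta>1,\qquad \kappa>1/\gamma.$$

By Lemma \ref{disc}(2), the cover $Y\to Z$ is not trivial over the disc $|u|\leq1/\gamma$. The function $\tau=t/t(\alpha)-1$ is bounded by $1$ on $|u|<1$. It vanishes at $u=0$, where its derivative has absolute value $\kappa$. It therefore maps the disc $|u|\leq 1/\gamma$ into the disc
$$|\tau|\leq\max(\kappa/\gamma,\ 1/\gamma^2)=\kappa/\gamma.$$
Consequently $f$ is not trivial over this last disc. Since $r(\alpha)\geq1/A$, we obtain $\kappa/\gamma\geq 1/A$, that is,
$$\left|\frac{\Omega(a)}{\lambda\,\dlog t}(\beta)\right|\leq 1.$$
This holds for all $\beta$ with $|w(\beta)|$ close to $1$. So the reduction of $\Omega(a)/(\lambda\,\dlog t)$ has no pole at $v'$.\fin

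\section{The specialization theorem}

\subsection{Statement and proof}

For a stable pointed curve $X$, let $\Pi(X)$ be the quotient of $\pi(X)$ by the intersection of the kernels of all homomorphisms to $p$-split finite groups.

\begin{theo}\label{criterion}
In the situation of Section 2.1, suppose that $X_0$ is fully ordinary. Then $\mathrm{sp}$ induces an isomorphism $\Pi(X)\to\Pi(X_0)$.
\end{theo}
\dem Since $\mathrm{sp}$ is surjective and subgroups of $p$-split groups are $p$-split, it is enough to show that every surjection of $\pi(X)$ onto a $p$-split group $G$ factors through $\mathrm{sp}$. Suppose that one does not. By Proposition \ref{sp}(2), Proposition \ref{key} applies to the corresponding cover. It gives a component $C$ and a non-zero homomorphism $\omega$ on $\hat P$.

The entries of dihedral pairs generate $\hat P$. So there is a dihedral pair $(\chi_+,\chi_-)$ such that the forms $\omega_\pm=\omega(\chi_\pm)$ are not both zero. The group $H$ normalizes $P$, so it transforms $(\omega_+,\omega_-)$ by matrices of $\mathfrak{D}$. Hence
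$$c=\omega_+\omega_-\qquad\text{and}\qquad b=\omega_+^e+\omega_-^e$$
are invariant under $H$. They descend to global sections of $L_C^2$ and $L_C^e$, and $(c,b)$ is a non-zero nilpotent pair on $C$.

The component $C$ is not one of the lines inserted at the nodes. Indeed, on a line with two special points the roots of any pair are constant multiples of $\dlog t$, and these are not nilpotent unless they are zero. So $C$ is the normalization of a component of $X_0$, and this contradicts the hypothesis.\fin

\begin{theo}\label{main}
Let $U$ be the dense open substack of Proposition \ref{open}. Let $X$ be a curve in $U$, let $X_\eta$ be the geometric generic curve of type $(g,n)$, and let $X_\infty$ be a totally degenerate curve of that type. Then specialization gives isomorphisms
$$\Pi(X)\ \cong\ \Pi(X_\eta)\ \cong\ \Pi(X_\infty).$$
In particular, $U\subset U_G$ for every $p$-split group $G$.
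\end{theo}
\dem The curve $X$ is fully ordinary by definition, and $X_\infty$ is fully ordinary by Lemma \ref{tripod}. The stack $\overline{\M}_{g,n}$ is irreducible. So, after an extension of $k$, each of the two curves is the special fiber of a stable curve over $k[[s]]$ whose generic point maps to the generic point of $\overline{\M}_{g,n}$. Apply Theorem \ref{criterion} to both families.\fin

Together with Lemma \ref{examples}, this proves the theorem of the introduction.

\Rq For the subgroups of $\GL_2(\Lambda)$ and $\mathrm{PGL}_2(\Lambda)$, the proof of Lemma \ref{examples} only uses characters that are preserved up to sign. It is then enough that no non-zero section of $L^2$ have a nilpotent square root. For $(\PP^1,\{0,1,\infty,\lambda\})$, such a root would be a regular form on the curve $y^2=x(x-1)(x-\lambda)$. So the condition is that $\lambda$ be ordinary, as in [BW], now for Sylow subgroups of any order.

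\Rq\label{sharp} The congruence $p\equiv1\pmod 3$ is needed for the second isomorphism of Theorem \ref{main}. Suppose that $p\equiv 2\pmod 3$, and let $G=(\Z/p)^2\rtimes\Z/3$ be the subgroup of $\mathrm{SL}_3(\mathbb{C})$ generated by the diagonal elements of order $p$ and a cyclic permutation matrix. Let $X_\infty$ be the genus $2$ curve made of two lines meeting at three points. It has an admissible $\Z/3$-cover made of two elliptic curves with $j=0$, meeting at three points. These elliptic curves are supersingular, so this cover is not dominated by a connected $G$-cover. The corresponding \'etale cover of $X_\eta$ is ordinary ([Zh]), so it is dominated by one.

\subsection{Applications}

\begin{cor}\label{finitefield}
Let $g\geq 2$. For every sufficiently large power $q$ of $p$, there is a smooth projective curve of genus $g$ over $\F_q$ whose geometric fundamental group maps onto every $p$-split group with $g$ generators. These groups include:\\
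(1) every finite simple group with a cyclic Sylow $p$-subgroup, and in particular $\mathrm{PSL}_2(\F_Q)$ for every prime power $Q\geq 4$ prime to $p$;\\
(2) if $p\equiv1\pmod{12}$, every finite simple group of type $A_2$, ${}^2\!A_2$, $B_2$, ${}^2\!B_2$, $G_2$ or ${}^2G_2$ in a characteristic different from $p$.
\end{cor}
\dem The tricanonically embedded curves that lie in $U$ are parametrized by a non-empty geometrically irreducible variety over $\F_p$. This variety has points over $\F_q$ for $q$ large. For such a curve, $\Pi(X)\cong\Pi(X_\infty)$, and $\pi(X_\infty)$ maps onto a free profinite group of rank $g$. This proves the first assertion.

Finite simple groups have two generators ([AG]). Those in (1) are $p$-split by Lemma \ref{examples}(1). Those in (2) are subgroups of adjoint groups of type $A_2$, $B_2$ or $G_2$, so Lemma \ref{examples}(2) applies.\fin

\begin{cor}\label{ladic}
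Let $X$ be a curve in $U$, let $\ell\neq p$ be a prime, and let $\mathbf{H}$ be an allowed group over $\Lambda=\overline{\F}_\ell$ or $\overline{\Q}_\ell$. Then every continuous homomorphism $\pi(X_\eta)\to\mathbf{H}(\Lambda)$ factors through $\pi(X)$.
\end{cor}
\dem By parts (2) and (3) of Lemma \ref{examples}, the image is an inverse limit of $p$-split groups. So the homomorphism factors through $\Pi(X_\eta)$.\fin

\begin{cor}
For $n=0$, the number of isomorphism classes of rank $2$ vector bundles $E$ with $F_{\rm abs}^*E\cong E$ is the same for all the curves in $U$.
\end{cor}
\dem By [LS], these classes correspond to the conjugacy classes of homomorphisms $\pi(X)\to\GL_2(\F_p)$. The Sylow $p$-subgroups of $\GL_2(\F_p)$ are cyclic.\fin

\section{Further questions}

\noindent{\bf Question 1 : } For each $r$, is there a non-empty open set contained in $U_G$ for all finite subgroups $G$ of $\GL_r(\Lambda)$? Proposition \ref{key} applies whenever $r<p$, and it produces nilpotent forms on covers of bounded degree. What is missing is the analogue of Lemma \ref{tripod}. By Remark \ref{sharp}, that analogue already fails for $r=3$ and $p\equiv2\pmod3$. A positive answer would need finer conditions on a cover with inseparable reduction.

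\medskip
\noindent{\bf Question 2 : } Is $U$ equal to the intersection of the $U_G$ over all $p$-split groups $G$? We have proved one inclusion only. The other would show that being fully ordinary can be read from the fundamental group, as being ordinary can.

\medskip
\noindent{\bf Question 3 : } For given $p$ and $g\geq2$, is there a genus $g$ curve over a finite field whose geometric fundamental group maps onto $\mathrm{SL}_2(\F_{p^m})$ for every $m$? This is a question about the periodic points of the Frobenius pull-back on the moduli space of rank $2$ bundles. Proposition \ref{key} applies here too, but the forms it produces live on covers whose degree grows with $m$, and Lemma \ref{bounded} has no counterpart.

\bigskip
\noindent{\Large\bf References}

\begin{enumerate}
\item[{[AG]}] \textsc{M. Aschbacher, R. Guralnick}: \emph{Some applications of the first cohomology group}, J. Algebra {\bf 90} (1984), 446--460.

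\item[{[BPR]}] \textsc{M. Baker, S. Payne, J. Rabinoff}: \emph{On the structure of non-archimedean analytic curves}, Contemp. Math. {\bf 605} (2013), 93--121.

\item[{[Ba]}] \textsc{F. Baldassarri}: \emph{Radius of convergence of $p$-adic connections and the Berkovich ramification locus}, arXiv:1209.0081.

\item[{[BO]}] \textsc{I. Bouw, B. Osserman}: \emph{Some 4-point Hurwitz numbers in positive characteristic}, Trans. Amer. Math. Soc. {\bf 363} (2011), 6685--6711.

\item[{[BW]}] \textsc{I. Bouw, S. Wewers}: \emph{Reduction of covers and Hurwitz spaces}, J. reine angew. Math. {\bf 574} (2004), 1--49.

\item[{[DM]}] \textsc{P. Deligne, D. Mumford}: \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES {\bf 36} (1969), 75--109.

\item[{[Du]}] \textsc{L. Ducrohet}: \emph{The action of the Frobenius map on rank 2 vector bundles over genus 2 curves in small characteristics}, arXiv preprint, 2005.

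\item[{[DGS]}] \textsc{B. Dwork, G. Gerotto, F. Sullivan}: \emph{An introduction to $G$-functions}, Ann. of Math. Studies {\bf 133}, Princeton, 1994.

\item[{[Ka]}] \textsc{K. Kato}: \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. {\bf 83} (1989), 101--131.

\item[{[Kn]}] \textsc{F. Knudsen}: \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. {\bf 52} (1983), 161--199.

\item[{[LS]}] \textsc{H. Lange, U. Stuhler}: \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. {\bf 156} (1977), 73--83.

\item[{[LP]}] \textsc{Y. Laszlo, C. Pauly}: \emph{The action of the Frobenius map on rank 2 vector bundles in characteristic 2}, J. Algebraic Geom. {\bf 11} (2002), 219--243.

\item[{[Ma]}] \textsc{S. Matsuda}: \emph{On the Swan conductor in positive characteristic}, Amer. J. Math. {\bf 119} (1997), 705--739.

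\item[{[Mo]}] \textsc{S. Mochizuki}: \emph{Extending families of curves over log regular schemes}, J. reine angew. Math. {\bf 511} (1999), 43--71.

\item[{[Ob]}] \textsc{A. Obus}: \emph{Vanishing cycles and wild monodromy}, Int. Math. Res. Not. (2012), 299--338.

\item[{[PS]}] \textsc{F. Pop, M. Sa\"{\i}di}: \emph{On the specialization homomorphism of fundamental groups of curves in positive characteristic}, MSRI Publ. {\bf 41} (2003), 107--118.

\item[{[Ra]}] \textsc{M. Raynaud}: \emph{Sp\'ecialisation des rev\^etements en caract\'eristique $p>0$}, Ann. Sci. \'Ecole Norm. Sup. {\bf 32} (1999), 87--126.

\item[{[Sa]}] \textsc{M. Sa\"{\i}di}: \emph{Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes}, Compositio Math. {\bf 107} (1997), 319--338.

\item[{[Se]}] \textsc{J.-P. Serre}: \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'{\i}a algebraica, Mexico, 1958, 24--53.

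\item[{[SGA1]}] \textsc{A. Grothendieck}: \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\item[{[Sh]}] \textsc{I. Shafarevich}: \emph{On $p$-extensions}, Mat. Sbornik {\bf 20} (1947), 351--363.

\item[{[SS]}] \textsc{T. Springer, R. Steinberg}: \emph{Conjugacy classes}, Lecture Notes in Math. {\bf 131}, Springer, 1970, 167--266.

\item[{[St]}] \textsc{K. Stevenson}: \emph{Galois groups of unramified covers of projective curves in characteristic $p$}, J. Algebra {\bf 182} (1996), 770--804.

\item[{[Ta]}] \textsc{A. Tamagawa}: \emph{Finiteness of isomorphism classes of curves in positive characteristic with prescribed fundamental groups}, J. Algebraic Geom. {\bf 13} (2004), 675--724.

\item[{[We]}] \textsc{S. Wewers}: \emph{Reduction and lifting of special metacyclic covers}, Ann. Sci. \'Ecole Norm. Sup. {\bf 36} (2003), 113--138.

\item[{[Zh]}] \textsc{B. Zhang}: \emph{Rev\^etements \'etales ab\'eliens de courbes g\'en\'eriques et ordinarit\'e}, Ann. Fac. Sci. Toulouse (6) {\bf 1} (1992), 133--138.
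\end{enumerate}

\end{document}
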